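# Adwords Needs Exact Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no randomized online algorithm is (1−1/e)-competitive for Adwords with small bids and unknown budgets. This confirms a conjecture of Liang, Tang, Xu, Zhang and Zhou. The result holds even if only one budget is uncertain, that budget is known to within a factor 1+η, and it is revealed once any fixed fraction of it has been spent. The same obstruction applies when the algorithm may overspend its daily budgets.

For known budgets, we determine the optimal competitive ratio in the flexible-budget model of Kang and Udwani, for every horizon and every level of flexibility. It is the value of a one-dimensional optimal stopping problem.

## 1. Introduction

In Adwords, each advertiser $i$ has a budget $B_i$. Queries arrive online, each with a bid from every advertiser. The algorithm assigns each query to at most one advertiser and charges that advertiser's bid, truncated at its remaining spending limit. An algorithm is $a$-competitive if $\mathbb E[\mathrm{ALG}]\ge a\cdot\mathrm{OPT}$ on every instance fixed in advance.

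Kang and Udwani [6] extend this to $D$ days with flexibility $\delta\in[1,D]$. The algorithm may charge advertiser $i$ up to $\delta B_i$ per day and $DB_i$ in total. The offline optimum may charge only $B_i$ per day. In a *single-day instance* all queries arrive on the first day, so only the limit $\delta B_i$ matters. Classical Adwords is the single-day case with $\delta=1$. Throughout, write
$$\rho=1-e^{-\delta}.$$
With known budgets and small bids, $\rho$ is the optimal single-day ratio. This is due to Mehta, Saberi, Vazirani and Vazirani [9] for $\delta=1$; see [6] for general $\delta$.

### Unknown budgets

A *budget-oblivious* algorithm learns a budget only when it is exhausted. The following results were known for $\delta=1$ and small bids.

- Udwani [11] showed that deterministic algorithms cannot beat $1/2$ and that a randomized Perturbed Greedy algorithm achieves $0.522$. He asked for the optimal ratio.
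- Vazirani [12] obtained $1-1/e$ when each advertiser has a single nonzero bid value. He obtained it in general under an additional "no-surpassing" assumption.
- Liang, Tang, Xu, Zhang and Zhou [8] showed that Perturbed Greedy achieves at most $1-1/e-0.0003$, whatever its perturbation function. They conjectured that no algorithm achieves $1-1/e$.

For arbitrary algorithms, the best upper bound was the classical $1-1/e$ [5, 7, 9]. Panigrahi and Zhang [10] recently ruled out $1-1/e$ for known budgets and *large* bids. Their proof relies on indivisibility and does not apply to small bids.

We prove the conjecture in a stronger form.

**Theorem 1.** Fix $\delta\ge1$, $\eta\in(0,1]$ and $\alpha\in(0,\delta]$. There is $\varepsilon>0$ such that, for every $\gamma>0$, no randomized online algorithm is $(\rho-\varepsilon)$-competitive on single-day instances in which:

1. every bid is at most $\gamma$ times the bidder's budget;
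2. all budgets are known except that of one advertiser $H$, which is known to be either $1$ or $1/(1+\eta)$;
3. $B_H$ is revealed as soon as $H$ has been charged $\alpha B_H$.

This holds even if the algorithm may split queries fractionally. If $\alpha=\delta$, one can take $\varepsilon=c\eta^2$, where $c>0$ depends only on $\delta$.

The case $\delta=\alpha=1$ implies the conjecture. The gap must vanish with $\eta$, since using the lower estimate of each budget achieves $\rho/(1+\eta)$ for small bids. Our $\varepsilon$ is very small and we have not optimized it. The exact budget-oblivious ratio remains open and now lies in $[0.522,\,1-1/e)$.

**Idea of the proof.** We build a market of advertisers with known budgets in which giving $H$ revenue $x$ costs the algorithm at least $\lambda(x+\kappa x^2)$. We present a sequence of such markets with decreasing prices $\lambda$.

Any nearly optimal algorithm must then spend a prescribed fraction of $B_H$ in expectation by each point in time. To do so for two values of $B_H$ at once, it has to spend in short random bursts. The quadratic term makes these bursts too expensive.

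### Known, flexible budgets

For small bids, Kang and Udwani [6] showed that the optimal ratio tends to $\rho$ as $D\to\infty$. They found the exact ratio for $D=\delta=2$, and for instances in which the optimum exhausts every daily budget. They left two questions open: the exact ratio for general $(D,\delta)$, and the case of bids that are not small. We answer the first. We also answer the second for deterministic algorithms, under an integrality condition.

For a random variable $Y\in[0,\delta]$, let $S_d$ be the sum of $d$ independent copies of $Y$. Define
$$R(Y)=\min_{\tau}\frac{\mathbb E\min\{D,S_\tau\}}{\mathbb E\,\tau},$$
where $\tau$ ranges over stopping times with $1\le\tau\le D$. This has the form of a Gittins index [2].

For an integer $m\ge1$, let $Z_m$ take values in $\{0,\frac1m,\frac2m,\dots\}$ with $\Pr(Z_m\ge k/m)=(\frac m{m+1})^k$. Let $Z_\infty$ be exponential with mean one. Put $Y_m=\min\{Z_m,\delta\}$ for $1\le m\le\infty$.

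**Theorem 2.** Suppose the budgets are known, and fix $D$ and $\delta\in[1,D]$.

(a) If each advertiser $i$ bids at most $B_i/m$, a deterministic algorithm is $R(Y_m)$-competitive.

(b) If $\delta m$ is an integer, no deterministic algorithm does better on these instances.

(c) In the small-bid limit the optimal ratio is exactly $R(Y_\infty)$, for both deterministic and randomized algorithms.

For $D=\delta=2$, part (c) recovers the value $0.701$ of [6], and parts (a) and (b) with $m=1$ give $7/12$. Theorem 1 applies for every $D\ge\delta$, so the limiting ratio $\rho$ of [6] is attainable only with exact budgets.

## 2. Triangles

Both theorems use the upper-triangular instance of Karp, Vazirani and Vazirani [7].

Take a set of advertisers with equal budgets and total budget $M$. A *triangle* on this set partitions it uniformly at random into $n$ equal ordered blocks and then runs $n$ stages. Stage $k$ consists of many identical queries. Every advertiser in blocks $k,\dots,n$ makes the same bid on them, with total $M/n$ over the stage. The advertisers in earlier blocks bid zero.

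We take the number of queries per stage to be a large multiple of the block size. All bids are then as small as we wish. The optimum fills every budget by giving stage $k$ to block $k$.

Equivalently, block $k$ is drawn uniformly from the remaining advertisers *after* stage $k$. Let
$$h_k=\sum_{i=1}^k\frac1{n-i+1}.$$

**Lemma 3.** For any algorithm and any earlier history, the expected revenue from block $k$ during the triangle is at most $\min\{h_k,\delta\}$ times the block's budget. The same holds for a uniformly random subset of block $k$, of fixed size, drawn afterwards.

*Proof.* At the end of stage $i\le k$, each advertiser that bid in that stage belongs to block $k$ with conditional probability $1/(n-i+1)$. So block $k$ receives at most $(M/n)/(n-i+1)$ from that stage in expectation. Summing over $i$ gives the bound $h_k$. The bound $\delta$ is the spending limit. The last claim follows by linearity of expectation. ∎

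If $J$ is uniform on $\{1,\dots,n\}$, then $h_J\to Z_\infty$ in distribution, because $h_{\lceil nu\rceil}\to-\ln(1-u)$ for $u\in(0,1)$.

## 3. Proof of Theorem 1

Put $\beta=1/(1+\eta)\in[\frac12,1)$, so that $B_H\in\{\beta,1\}$. In this section, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly over algorithms, with all other parameters fixed.

### 3.1 A market with a quadratic cost

Define
$$w_k=\frac n{n-k+1},\qquad p_k=(1-e^{-\delta}w_k)^+,\qquad P_n=\frac1n\sum_{k=1}^np_k .$$
Then
$$P_n\to P:=\int_{e^{-\delta}}^1\Big(1-\frac{e^{-\delta}}s\Big)ds=1-(1+\delta)e^{-\delta}\in(0,1).$$
Set $\kappa=e^{-\delta}P/4$.

A *market with price* $\lambda\in(0,1]$ has its own *pool* of $n^3$ advertisers. Their budgets are equal and known, with total $M=\lambda/P_n$. The market is a triangle on the pool, in which $H$ also bids. On each query of stage $k$, the bid of $H$ is $p_k/\lambda$ times the pool's bid. The bids of $H$ over the whole market therefore sum to $MP_n/\lambda=1$. (Bids that track a decreasing price were also used in [8] against Perturbed Greedy.)

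For $b\in\{\beta,1\}$, a *$b$-refill* of the market is the following continuation. From each block, choose $n\lceil bn\rceil$ of its $n^2$ advertisers uniformly at random, and run a new triangle on them. Advertiser $H$ does not bid in these new triangles.

**Lemma 4.** The following hold for any algorithm and any earlier history.

(i) Let $x\in[0,1]$ be the amount charged to $H$ in the market. Without a refill, the expected revenue from the pool is at most
$$\rho M-\lambda\,\mathbb E[x+\kappa x^2]+o(1).$$

(ii) With a $b$-refill, the expected revenue from the pool is at most $\rho M+b\lambda+o(1)$. If $B_H=b$, an offline solution collects $M$ from the pool and $b$ from $H$.

*Proof of (i).* Let $y_k$ be the fraction of stage $k$ for which the pool is charged. Let $z_k$ be the fraction for which $H$ is charged, with $z_k=0$ if $p_k=0$. Then
$$y_k\le1-z_k,\qquad \frac1n\sum_kz_kp_k=P_nx .$$

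Let $L_k\in[0,\delta]$ be the average ratio of spend to budget in blocks $k+1,\dots,n$ after stage $k$, with $L_0=0$. Stage $k$ raises the average over blocks $k,\dots,n$ by $w_ky_k/n$. A uniformly random block is then removed. Hence
$$L_k=L_{k-1}+w_ky_k/n+\xi_k,$$
where the $\xi_k$ are martingale differences with $|\xi_k|\le\delta/(n-k)$.

Put $n'=n-\lceil\sqrt n\rceil$ and $\Xi=\sum_{k\le n'}\xi_k$. Then $\mathbb E\,\Xi^2\le\delta^2\sum_{i\ge\sqrt n}i^{-2}=o(1)$. Since $L_{n'}\le\delta$,
$$\frac1n\sum_{k\le n'}w_ky_k\le\delta+|\Xi|. \tag{1}$$

Let $V=\frac1n\sum_ky_k$, so the pool's revenue is $MV$. The stages after $n'$ contribute $o(1)$ to $V$. Apply (1) with a multiplier $\theta\in(0,1]$. On every sample path, and simultaneously for all such $\theta$,
$$V\le\theta\delta+\frac1n\sum_{k=1}^n(1-z_k)(1-\theta w_k)^++|\Xi|+o(1). \tag{2}$$
Comparing the sum with an integral gives
$$\frac1n\sum_k(1-\theta w_k)^+\le\frac1n+1-\theta+\theta\ln\theta .$$

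A fixed multiplier yields the classical bound, as in [10, Appendix]. We instead let it depend on the outcome $x$:
$$\theta=e^{-\delta}(1-\sigma),\qquad \sigma=P_nx/2\in[0,\tfrac12].$$
Since $\ln(1-\sigma)\le-\sigma$,
$$\theta\delta+1-\theta+\theta\ln\theta\le1-\theta(1+\sigma)=\rho+e^{-\delta}\sigma^2 .$$
Whenever $p_k>0$, the inequalities $w_k\ge1\ge p_k$ give
$$1-\theta w_k=p_k+\sigma e^{-\delta}w_k\ge p_k(1+\sigma e^{-\delta}).$$
Substituting these into (2),
$$
\begin{aligned}
V&\le\rho+e^{-\delta}\sigma^2-P_nx(1+\sigma e^{-\delta})+|\Xi|+o(1)\\
&=\rho-P_nx-\tfrac14e^{-\delta}P_n^2x^2+|\Xi|+o(1).
\end{aligned}
$$
Multiply by $M=\lambda/P_n$ and take expectations. ∎

*Proof of (ii).* Let $b_n=\lceil bn\rceil/n$, the fraction of each block that is chosen. Lemma 3 bounds the expected payment per unit of budget as follows.

- The unchosen part of block $k$ pays at most $\min\{\delta,h_k\}$.
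- The part of block $k$ that forms block $l$ of its new triangle pays at most $\min\{\delta,h_k+h_l\}$.

The averages of these two bounds converge, respectively, to
$$\int_0^\delta e^{-z}dz=\rho\qquad\text{and}\qquad\int_0^\delta(1+z)e^{-z}dz=\rho+P .$$
So the expected revenue is at most $M(\rho+bP)+o(1)=\rho M+b\lambda+o(1)$.

Offline, fill the chosen advertisers from the new triangles. The unchosen ones need a $1-b_n$ fraction of each original stage. The remaining $b_n$ fraction of all stages is worth $b_n\ge b$ to $H$. ∎

### 3.2 Nearly optimal algorithms spend on schedule, and smoothly

Fix an integer $K\ge2$ and define
$$\bar u_j=\frac{\delta j}{2K},\qquad\lambda_j=1-e^{\bar u_j-\delta}\qquad(0\le j\le2K).$$
For $1\le j<2K$, take independent markets with prices $\lambda_j$ and disjoint pools of total budget $M_j$. All these advertisers are present in every instance. For each $b\in\{\beta,1\}$, consider the following random instances with $B_H=b$.

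- $I_k^b$, for $1\le k<2K$: present markets $1,\dots,k$, followed by a $b$-refill of market $k$.
- $I_*^b$: present all the markets, followed by small queries of total value $b$ on which only $H$ bids.

Fix an algorithm. For a given $b$, these instances share their prefixes. Let $X_j^b$ be the total amount charged to $H$ by the end of market $j$, with $X_0^b=0$. Define
$$x_j^b=X_j^b-X_{j-1}^b,\qquad e_j^b=\frac{\mathbb E X_j^b}{b}-\bar u_j .$$

**Lemma 5.** There is a constant $C$, depending only on $\delta$, with the following property. Suppose the algorithm is $(\rho-\varepsilon)$-competitive for $\varepsilon=P/(7K^2)$, and $n$ is large enough. Then, for both values of $b$,
$$\sum_{j\le K}|e_j^b|\le C\qquad\text{and}\qquad\sum_{j\le K}\mathbb E\,(x_j^b)^2\le\frac CK .$$

*Proof.* We drop the superscript $b$. Write $u_j=\mathbb EX_j/b$ and
$$Q_k=\kappa\sum_{j<k}\lambda_j\,\mathbb Ex_j^2 .$$

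On $I_k$ the optimum is $b+\sum_{j\le k}M_j$. By Lemma 4, the algorithm's expected revenue is at most
$$\mathbb EX_k+\rho\sum_{j\le k}M_j-\sum_{j<k}\lambda_j\mathbb Ex_j-Q_k+b\lambda_k+o(1).$$
On $I_*$ the optimum is $b+\sum_{j<2K}M_j$, and the expected revenue is at most
$$\delta b+\rho\sum_{j<2K}M_j-\sum_{j<2K}\lambda_j\mathbb Ex_j+o(1).$$

In every instance, $\varepsilon\,\mathrm{OPT}/b\le2\varepsilon(1+2K/P_n)\le6/(7K)+o(1)$. Apply competitiveness and divide by $b\le1$. For large $n$ this gives
$$u_k-\sum_{j<k}\lambda_j(u_j-u_{j-1})+\lambda_k\ \ge\ \rho+Q_k-\frac1K\qquad(1\le k<2K), \tag{3}$$
$$\delta-\sum_{j<2K}\lambda_j(u_j-u_{j-1})\ \ge\ \rho-\frac1K . \tag{4}$$

We compare these inequalities with the schedule $\bar u$. For every $u$,
$$u-\int_0^u(1-e^{z-\delta})\,dz+(1-e^{u-\delta})=\rho .$$
The integrand is decreasing and lies in $[0,1]$ on $[0,\delta]$. Replacing the integral by a Riemann sum therefore gives
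$$\bar u_k-\sum_{j<k}\lambda_j(\bar u_j-\bar u_{j-1})+\lambda_k\le\rho+\frac\delta{2K}\qquad(1\le k\le2K). \tag{5}$$

Put $c_0=1+\delta/2$. Subtract (5) from (3). Also subtract (5) with $k=2K$ from (4), noting that $\bar u_{2K}=\delta$ and $\lambda_{2K}=0$. We obtain
$$e_k\ge\sum_{j<k}\lambda_j(e_j-e_{j-1})+Q_k-\frac{c_0}K, \tag{6}$$
$$\sum_{j<2K}(\lambda_j-\lambda_{j+1})\,e_j\le\frac{c_0}K, \tag{7}$$
where (7) uses summation by parts and $e_0=0$.

Summation by parts also writes the sum in (6) as a nonnegative combination of $e_1,\dots,e_{k-1}$, with total weight at most $\lambda_1\le\rho$. Let $c_1=c_0e^\delta$, so that $\rho c_1+c_0=c_1$. Induction on $k$ now gives
$$e_k+\frac{c_1}K\ge Q_k\ge0 . \tag{8}$$

The weights in (7) sum to at most $1$, and each is at least $\delta e^{-\delta}/(2K)$. By (7) and (8),
$$\sum_{k<2K}\Big(e_k+\frac{c_1}K\Big)\le c_2:=\frac{2e^\delta(c_0+c_1)}\delta .$$
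Using (8) again, we get $\sum_{k<2K}|e_k|\le c_2+2c_1$ and $\sum_{k<2K}Q_k\le c_2$. The first of these is the first claim.

For each of the $K-1$ indices $k$ with $K<k<2K$,
$$Q_k\ge\kappa(1-e^{-\delta/2})\sum_{j\le K}\mathbb Ex_j^2 .$$
Summing over these $k$ gives the second claim. ∎

### 3.3 The two schedules are incompatible

So far we have not used the uncertainty about $B_H$. Couple the runs with $B_H=1$ and $B_H=\beta$ by using the same markets and the same random bits. The algorithm sees the same information in both runs until $H$ has been charged $s:=\alpha\beta$. Hence
$$\min\{X_j^1,s\}=\min\{X_j^\beta,s\}\qquad\text{for all }j. \tag{9}$$
We show that (9) contradicts the conclusion of Lemma 5 when $K$ is large.

**General $\alpha$.** By (9),
$$X_j^1-X_j^\beta\le(X_j^1-s)^+\le(X_j^1)^2/s .$$
Taking expectations,
$$(1-\beta)\frac{\delta j}{2K}-|e_j^1|-|e_j^\beta|\le\frac{\mathbb E(X_j^1)^2}s . \tag{10}$$

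Let $K$ be a perfect square. Divide (10) by $j^2$ and sum over $\sqrt K\le j\le K$. Hardy's inequality [3, Theorem 326] gives
$$\sum_{j\le K}(X_j^1/j)^2\le4\sum_{j\le K}(x_j^1)^2 .$$
Together with Lemma 5, this yields
$$\frac{(1-\beta)\,\delta\ln K}{4K}-\frac{2C}K\le\frac{4C}{sK}.$$
This is false once $K$ is large in terms of $\delta$, $\eta$ and $\alpha$. So no algorithm is $(\rho-\varepsilon)$-competitive for $\varepsilon=P/(7K^2)$. This $\varepsilon$ does not depend on $\gamma$.

**The bound $c\eta^2$ when $\alpha=\delta$.** Now (9) says that $X_j^\beta=\min\{X_j^1,\delta\beta\}$. Put
$$T_j=X_j^1/\delta\in[0,1],\qquad t_j=T_j-T_{j-1},\qquad f(T)=T(1-T).$$
Then
$$e_j^\beta-e_j^1=\delta\,\mathbb E\min\{\eta T_j,\,1-T_j\}\ge\eta\,\mathbb Ef(T_j).$$
Lemma 5 therefore gives
$$F:=\sum_{j\le K}\mathbb Ef(T_j)\le\frac{2C}\eta,\qquad Q:=\sum_{j\le K}\mathbb Et_j^2\le\frac CK .$$
The first bound says that $T$ spends little time away from $0$ and $1$. The second says that it moves slowly. Together they keep it near $0$, as we now show.

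Let $\Phi(T)=3T^2-2T^3$. On $[0,1]$ we have $\Phi'=6f$, $|\Phi''|\le6$ and $T-\Phi(T)=(1-2T)f(T)\le f(T)$. By Taylor's theorem, for every $k\le K$,
$$T_k\le f(T_k)+\sum_{j\le K}\big(6f(T_j)t_j+3t_j^2\big).$$
Take expectations and average over $k\le K$. By Cauchy–Schwarz and $f^2\le f/4$,
$$\frac1K\sum_{k\le K}\mathbb ET_k\le\frac FK+3\sqrt{FQ}+3Q .$$

On the other hand, $\mathbb ET_k=k/(2K)+e_k^1/\delta$, so the left side is at least $\frac14-C/K$. Hence
$$\frac14\le\frac{4C}K+\frac{2C}{\eta K}+3C\sqrt{\frac2{\eta K}} .$$
This is false for $K=\lceil C'/\eta\rceil$, where $C'$ is large and depends only on $\delta$. For this $K$ we have $P/(7K^2)\ge c\eta^2$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The stopping problem

Fix $Y$ and a real number $a$. For $r\ge0$, define $W_0(r)=0$ and
$$A_k(r)=-a+\mathbb E\big[\min\{Y,r\}+W_{k-1}((r-Y)^+)\big],\qquad W_k(r)=\min\{0,A_k(r)\}.$$
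By backward induction,
$$A_k(r)=\min_{1\le\tau\le k}\mathbb E\big[\min\{r,S_\tau\}-a\tau\big],$$
and $W_k(r)$ is the same minimum with $\tau=0$ also allowed. We record three consequences.

1. $W_k$ is concave, nondecreasing and $1$-Lipschitz, since it is a minimum of such functions. Also $W_k\le W_{k-1}$.
2. As a function of $a$, the value $A_D(D)$ is continuous and decreases at rate at least $1$. It vanishes exactly at $a=R(Y)$.
3. If a sequence of variables in $[0,\delta]$ converges in distribution, then their values of $R$ converge.

To see the third, note that $y\mapsto\min\{y,r\}+W_{k-1}((r-y)^+)$ is $1$-Lipschitz. By induction, replacing $Y$ by $Y'$ changes $A_k$ by at most $k\,\mathbb E|Y-Y'|$, under any coupling. So $|R(Y)-R(Y')|\le D\,\mathbb E|Y-Y'|$. Bounded variables that converge in distribution can be coupled to converge in mean.

### 4.2 The algorithm: part (a)

Take $Y=Y_m$ and $a=R(Y_m)$, so that $W_D(D)=0$. Measure each advertiser's spending in units of its budget.

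Consider a day with $k$ days left, including the current one. For an advertiser that starts the day with remaining horizon budget $r$, put $q=\min\{\delta,r\}$ and define
$$g(x)=\min\{x,q\}+W_{k-1}(r-\min\{x,q\}),\qquad G(x)=\mathbb E\,g(x+Z_m).$$
This smoothing is a discrete form of the constructions in [1] and [6].

Both functions are concave, nondecreasing, and constant for $x\ge q$. They satisfy
$$g(0)=W_{k-1}(r),\qquad G(0)=a+A_k(r).$$
The variable $Z_m$ equals $0$ with probability $1/(m+1)$, and is otherwise distributed as $1/m+Z_m$. Therefore
$$\pi(x):=G(x)-g(x)=m\big(G(x+1/m)-G(x)\big).$$
In particular, $\pi$ is nonnegative and nonincreasing.

**Algorithm.** Let $x_i$ be the normalized amount charged to $i$ so far today. Assign query $t$, with bids $b_{it}$, to an advertiser that maximizes
$$B_i\big[G_i(x_i+b_{it}/B_i)-G_i(x_i)\big].$$

Call this maximum $\ell_t\ge0$. Let $X_i$ and $o_i\in[0,1]$ be the normalized amounts charged to $i$ that day by the algorithm and by the optimum. Truncating a charge at the spending limit does not change the value of $G_i$. So, over the day,
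$$\sum_t\ell_t=\sum_iB_i\big(G_i(X_i)-G_i(0)\big).$$

Concavity and $b_{it}\le B_i/m$ give $\ell_t\ge b_{it}\pi_i(X_i)$ for every $i$. Summing over the optimum's assignments, $\sum_t\ell_t\ge\sum_iB_io_i\pi_i(X_i)$. Hence the day contributes at least $\sum_iB_i\Gamma_i$ to $\mathrm{ALG}-a\,\mathrm{OPT}$, where, suppressing $i$,
$$\Gamma=X-G(X)+G(0)+o\,(\pi(X)-a).$$

Since $X\le q$, we have $X-G(X)=-\pi(X)-W_{k-1}(r-X)$. Also $G(0)-\pi(X)\ge G(0)-\pi(0)=W_{k-1}(r)$. Thus
$$
\begin{aligned}
\Gamma+W_{k-1}(r-X)&=(1-o)\big(G(0)-\pi(X)\big)+o\big(G(0)-a\big)\\
&\ge(1-o)W_{k-1}(r)+oA_k(r)\\
&\ge W_k(r).
\end{aligned}
$$
For each advertiser this telescopes over the days, giving $\sum\Gamma\ge W_D(D)=0$. Hence $\mathrm{ALG}\ge a\,\mathrm{OPT}$. ∎

### 4.3 The deterministic upper bound: part (b)

We repeat an adversary in the style of Kalyanasundaram and Pruhs [5], following an optimal stopping rule $\tau$ for $Y_m$. Start with $N=(m+1)^{\delta mD}$ advertisers of budget $1$. This choice makes all group sizes below integers. Every nonzero bid is $1/m$.

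An advertiser receives a label on each day that it takes part. On each day, group the advertisers by their earlier labels. For every group on which $\tau$ has not yet stopped, make all its members active and run phases $j=0,\dots,\delta m-1$. In phase $j$, with $s$ active advertisers:

1. Release $ms/(m+1)$ queries one at a time. On each, the bidders are the active advertisers that have won nothing in this phase.
2. At least $s/(m+1)$ active advertisers win nothing. Retire exactly that many of them for the day, with label $j/m$.

The retired advertisers bid on every query of the phase, so the optimum can give each of them $m$ queries. After the last phase, give each remaining active advertiser $m$ private queries and the label $\delta$.

Within each group the labels have exactly the distribution of $Y_m$. The algorithm charges each advertiser at most its label on that day. Therefore
$$\mathrm{ALG}\le N\,\mathbb E\min\{D,S_\tau\},\qquad\mathrm{OPT}=N\,\mathbb E\tau .$$
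The ratio is at most $R(Y_m)$. ∎

### 4.4 Small bids: part (c)

Since $Y_m\to Y_\infty$ in distribution, part (a) achieves $R(Y_\infty)$ in the small-bid limit.

For the upper bound, let $Y^{(n)}=\min\{h_J,\delta\}$ with $J$ uniform on $\{1,\dots,n\}$. Let $\tau$ be an optimal stopping rule for $Y^{(n)}$.

On day 1, run a triangle on $n^D$ advertisers of budget $1$. In this and every later triangle, give block $k$ the label $\min\{h_k,\delta\}$. On each later day, run a triangle on every block of the previous day whose label history has not caused $\tau$ to stop. The optimum is $n^D\,\mathbb E\tau$.

Each final block is a uniformly random subset of each of its ancestors. By Lemma 3, its expected spend per advertiser is at most the sum of its labels. This spend is also at most $D$. So every randomized algorithm has expected revenue at most $n^D\,\mathbb E\min\{D,S_\tau\}$, however small the bids are. Its ratio is therefore at most $R(Y^{(n)})$, which tends to $R(Y_\infty)$. ∎

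## References

For general background on online matching and Adwords, see [4].

1. N. R. Devanur and K. Jain. Online matching with concave returns. STOC 2012.
2. J. C. Gittins. Bandit processes and dynamic allocation indices. *J. Royal Statistical Society B* 41, 1979.
3. G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*. Cambridge University Press, 2nd edition, 1952.
4. Z. Huang, Z. G. Tang and D. Wajc. Online matching: a brief survey. *SIGecom Exchanges* 22, 2024.
5. B. Kalyanasundaram and K. Pruhs. An optimal deterministic algorithm for online b-matching. *Theoretical Computer Science* 233, 2000.
6. S. Kang and R. Udwani. The power of flexible budgets in Adwords. arXiv:2610.02479, 2026.
7. R. Karp, U. Vazirani and V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
8. J. Liang, Z. G. Tang, Y. E. Xu, Y. Zhang and R. Zhou. On the perturbation function of Ranking and Balance for weighted online bipartite matching. ESA 2023; arXiv:2210.10370.
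9. A. Mehta, A. Saberi, U. Vazirani and V. Vazirani. AdWords and generalized online matching. *J. ACM* 54(5), 2007.
10. D. Panigrahi and I. Zhang. The competitive ratio of online budgeted allocation is strictly smaller than 1−1/e. arXiv:2610.41136, 2026.
11. R. Udwani. Adwords with unknown budgets and beyond. *Management Science*, 2025; arXiv:2110.00504.
12. V. V. Vazirani. Towards a practical, budget-oblivious algorithm for the Adwords problem under small bids. FSTTCS 2023; arXiv:2107.10777.
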